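\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm,enumitem,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\boo}{\mathbf{0}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
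\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\title[Multiparameter stochastic sewing, one direction at a time]
{A short proof of the multiparameter stochastic sewing lemma and the
regularity of Gaussian local times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the multiparameter stochastic sewing
lemma of Bechtold, Harang and Kern in its general form. We compare two
arbitrary Riemann sums in one parameter, and observe that estimates of this
kind can be multiplied across the parameters. Convergence along all grid-like
partitions and all remainder bounds follow at once. The only external input is
Burkholder's inequality. We also recover the regularity of local times of
locally non-deterministic Gaussian fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
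\noindent Many integrals in stochastic analysis are built from a local
approximation $A_{s,t}$ by passing to the limit in the Riemann sums
$\sum_{[u,v]\in\cP}A_{u,v}$. By the sewing lemma \cite{Gub04,FdLP06}, the limit
exists if the defect $A_{s,t}-A_{s,u}-A_{u,t}$ is of order
$\abs{t-s}^{1+\epsilon}$. L\^e \cite{Le20} showed that for adapted $A$ the order
$\abs{t-s}^{1/2+\epsilon}$ in $L_m$ is enough, provided that the conditional
expectation of the defect at time $s$ is of order $\abs{t-s}^{1+\epsilon}$.

\bigskip

Bechtold, Harang and Kern \cite[Lemma 27]{BHK23} extended L\^e's lemma to germs
indexed by rectangles in $\RR^d$ and adapted to a commuting filtration,
building on the deterministic result of Harang \cite{Har21}. Their proof uses a
multiparameter Burkholder--Davis--Gundy (BDG) inequality and a Cauchy criterion
for multiparameter sequences to construct dyadic limits. Additivity and the
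passage to general partitions then need separate arguments. The details are
written out for germs whose defects have vanishing conditional expectations,
and the change needed in general is indicated. Bellingeri and Kern \cite{BK24}
later obtained the lemma as a special case of a stochastic reconstruction
theorem, whose proof combines a multiparameter BDG inequality with wavelet
approximations. We know of no other proof.

The purpose of this note is to prove the general lemma (Theorem
\ref{thm:sewing}) without any of these tools. Every sum that we have to
estimate runs over a single parameter, and the argument is the same for every
$d$.

\subsection*{Sketch of main ideas}
In one parameter the hypothesis of stochastic sewing has the form
\[
  \sup_{D\in\cD}\norm{DA}_m<\infty,
\]
where $D$ evaluates $A$, its defect or its conditioned defect on an interval,
and divides by the appropriate power of the length. The multiparameter
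hypothesis is exactly
\[
  \sup_{D_1,\dots,D_d}\norm{D_1\cdots D_d\,\Xi}_m<\infty,
\]
with $D_i$ acting in the $i$-th direction. Suppose that each of the linear
expressions $R_1,\dots,R_d$ obeys a one-parameter estimate
$\norm{R_iA}_m\le c_i\sup_D\norm{DA}_m$. We can then bound
$R_1\cdots R_d\,\Xi$ by trading $R_i$ for $D_i$, one direction after the other
(Lemma \ref{lem:product}). Commutation of the filtration is needed only to keep
the germ adapted while we do so.

It remains to prove such an estimate for the difference of two Riemann sums
(Lemma \ref{lem:compare}). If one partition arises from the other by inserting
at most one point per interval, this is Burkholder's inequality. Any two
partitions are linked by steps of this kind with geometrically decreasing mesh.
Because the partitions are arbitrary from the start, additivity of the limit is
automatic.

\bigskip

Several of these ideas have predecessors. Chouk and Gubinelli \cite{CG14}
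construct the deterministic two-parameter sewing map as a product of
one-parameter sewing maps; see also \cite{HT26}. In \cite{BHK23}, commutation is
used to iterate the BDG inequality over the directions, whereas we iterate the
finished sewing estimate. The exchange of suprema in Lemma \ref{lem:product} is
the standard argument by which bounded operators tensorize for injective norms
\cite{Rya02}. Lemma \ref{lem:compare} is a form of L\^e's estimate, which he
proves for general partitions with an allocation lemma adapted from Yaskov
\cite[Lemma 2.14]{Le20}. We instead superimpose uniform grids on the partition,
a device that also occurs in \cite[Lemma 22]{BHK23}. What is new here is the
combination, which leaves no multiparameter estimate to be proved.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} fixes the setting. Section \ref{sec:sewing} contains
the proof of the sewing lemma. In Section \ref{sec:local}, which is not needed
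for that proof, we deduce the local time estimates of \cite{BHK23}.

\section{Preliminaries on germs and filtrations}\label{sec:prelim}

\subsection{Rectangles and grid-like partitions}
Fix $d\ge1$, $m\in[2,\infty)$ and a box $[\boo,\bT]=\prod_{i\in[d]}[0,T_i]$,
where $[d]=\{1,\dots,d\}$. Inequalities and minima of vectors are taken
coordinatewise. We write $\norm{\cdot}_m$ for the norm of
$L_m=L_m(\Omega;\mathbb C)$. Given $\bs<\bt$ in $[\boo,\bT]$, we put
\[
  I_i=[s_i,t_i],\qquad \ell_i=t_i-s_i .
\]
A \emph{germ} is a family $\Xi_{\bs,\bt}=\Xi(I_1,\dots,I_d)\in L_m$ indexed by
$\bs<\bt$. Degenerate rectangles are admitted in \cite{BHK23}, but the bounds
below force all germs and sewings to vanish on them, so we leave them out. For
$\bs<\bu<\bt$ and $\theta\subset[d]$ set
\[
  \delta^i_\bu\Xi_{\bs,\bt}
  =\Xi(\dots,I_i,\dots)-\Xi(\dots,[s_i,u_i],\dots)-\Xi(\dots,[u_i,t_i],\dots),
  \qquad \delta^\theta_\bu=\prod_{i\in\theta}\delta^i_\bu .
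\]
We call $\Xi$ \emph{additive in direction $i$} if $\delta^i_\bu\Xi_{\bs,\bt}$
always vanishes.

Let $\cP^i$ be a finite partition of $I_i$ with mesh $\abs{\cP^i}$, for each
$i$. The Riemann sum $\cP^\theta\Xi_{\bs,\bt}$ is the sum of
$\Xi(J_1,\dots,J_d)$, where $J_i$ runs through the intervals of $\cP^i$ for
$i\in\theta$ and $J_i=I_i$ for $i\notin\theta$.

\subsection{Commuting filtrations}
Let $(\cF_\bt)_{\bt\in[\boo,\bT]}$ be an increasing family of complete
$\sigma$-fields. We assume that it is \emph{commuting}, that is,
\begin{equation}\label{eq:commuting}
  \EE\bigl[\EE[Y|\cF_\bt]\,\big|\,\cF_\bs\bigr]=\EE[Y|\cF_{\bs\wedge\bt}]
\end{equation}
for all $\bs,\bt$ and all bounded, hence all integrable, $Y$. Put
$\cF^i_r=\cF_{(T_1,\dots,T_{i-1},r,T_{i+1},\dots,T_d)}$ and
$\EE^i_r=\EE[\,\cdot\,|\cF^i_r]$. By \eqref{eq:commuting} these operators
commute with each other. For $\eta\subset[d]$ we write
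$\EE^\eta_\bs=\prod_{i\in\eta}\EE^i_{s_i}$. This agrees with the notation of
\cite{BHK23}, and $\EE^{[d]}_\bs=\EE[\,\cdot\,|\cF_\bs]$. A germ is
\emph{adapted} if $\Xi_{\bs,\bt}$ is $\cF_\bt$-measurable.

\subsection{$C_2$ spaces and the BDG inequality}
For each $i\in[d]$ fix exponents
\[
  \alpha_i>0,\qquad \beta_i>\tfrac12,\qquad \gamma_i\ge0,\qquad
  \beta_i+\gamma_i>1,
\]
and put $\epsilon_i=\min(\beta_i-\frac12,\ \beta_i+\gamma_i-1)>0$. Until the end
of Section \ref{sec:sewing}, $C$ denotes a constant that depends only on these
exponents and on $d,m,\bT$. For $\eta\subset\theta\subset[d]$ let
\[
  w_{\eta,\theta}(\bs,\bt)=\prod_{i\notin\theta}\ell_i^{\alpha_i}
  \prod_{i\in\theta}\ell_i^{\beta_i}\prod_{i\in\eta}\ell_i^{\gamma_i}.
\]

\begin{defn}
The space $C_2^{\alpha,\beta,\gamma}L_m$ consists of the adapted germs with
\[
  \norm{\Xi}:=\max_{\eta\subset\theta\subset[d]}\ \sup_{\bs<\bu<\bt}
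  \frac{\norm{\EE^\eta_\bs\delta^\theta_\bu\Xi_{\bs,\bt}}_m}
       {w_{\eta,\theta}(\bs,\bt)}<\infty .
\]
\end{defn}

\noindent The norm in \cite{BHK23} has a sum in place of the maximum, and the
exponents there do not depend on $i$ and lie in a smaller range. Exponents
depending on $i$ also appear in \cite{BK24}.

Burkholder's inequality \cite{Bur66} states that martingale differences $M_k$
satisfy $\norm{\sum_kM_k}_m\le\kappa_m\norm{(\sum_k\abs{M_k}^2)^{1/2}}_m$, with
$\kappa_m$ depending only on $m$. The triangle inequality in $L_{m/2}$ turns
this into
\begin{equation}\label{eq:BDG}
  \Bigl\lVert\sum_kM_k\Bigr\rVert_m\le
  \kappa_m\Bigl(\sum_k\norm{M_k}_m^2\Bigr)^{1/2}.
\end{equation}
We use it in the following form, which is the basic step of \cite{Le20}.

\begin{lem}\label{lem:BDG}
Fix a direction $i$ and drop it from the notation. Let $J_k=[a_k,b_k]$ be
finitely many non-overlapping subintervals of $[s,t]$, of length at most
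$h\le\ell=t-s$. Let $Z_k$ be $\cF_{b_k}$-measurable with
$\norm{Z_k}_m\le\abs{J_k}^\beta$ and
$\norm{\EE_{a_k}Z_k}_m\le\abs{J_k}^{\beta+\gamma}$. Then
\[
  \Bigl\lVert\sum_kZ_k\Bigr\rVert_m\le C(h/\ell)^\epsilon\ell^\beta,\qquad
  \Bigl\lVert\EE_s\sum_kZ_k\Bigr\rVert_m\le(h/\ell)^\epsilon\ell^{\beta+\gamma}.
\]
\end{lem}

\begin{proof}
For $p\ge1$ we have $\sum_k\abs{J_k}^p\le(h/\ell)^{p-1}\ell^p$. The choice
$p=\beta+\gamma$ gives
$\sum_k\norm{\EE_{a_k}Z_k}_m\le(h/\ell)^\epsilon\ell^{\beta+\gamma}$, and the
second bound follows from the tower property. Ordered from left to right, the
variables $Z_k-\EE_{a_k}Z_k$ are martingale differences. By \eqref{eq:BDG} and
the choice $p=2\beta$, their sum has norm at most
$2\kappa_m(h/\ell)^\epsilon\ell^\beta$. Adding the two estimates gives the first
bound.
\end{proof}

\section{The multiparameter stochastic sewing lemma}\label{sec:sewing}

\noindent We first introduce a notation that lets us treat intervals, defects,
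Riemann sums and their conditional expectations alike.

A \emph{rule in direction $i$} is a finite formal linear combination of symbols
$\EE^i_rJ$, where $r\in[0,T_i]$ and $J\subset[0,T_i]$ is an interval. We
abbreviate $\EE^i_{T_i}J$ to $J$. A partition is identified with the sum of its
intervals, and for $I=[s,t]$ we put $\delta_uI=[s,t]-[s,u]-[u,t]$.

A family $A([a,b])\in L_m$, $0\le a<b\le T_i$, is called \emph{$i$-adapted} if
$A([a,b])$ is $\cF^i_b$-measurable. Rules act on such families by linear
extension of $(\EE^i_rJ)A=\EE^i_r[A(J)]$. Given a rule $R_i$ in each direction
and an adapted germ $\Xi$, we define $R_1\cdots R_d\,\Xi$ by multilinear
extension of
\[
  (\EE^1_{r_1}J_1)\cdots(\EE^d_{r_d}J_d)\,\Xi
  =\EE^1_{r_1}\cdots\EE^d_{r_d}\bigl[\Xi(J_1,\dots,J_d)\bigr].
\]
Let $\cD_i$ be the set of all rules
\[
  \abs{I}^{-\alpha_i}I,\qquad \abs{I}^{-\beta_i}\delta_uI,\qquad
  \abs{I}^{-\beta_i-\gamma_i}\EE^i_s\delta_uI,
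\]
where $I=[s,t]$ and $0\le s<u<t\le T_i$. Choosing one of the three types in each
direction amounts to choosing $\eta\subset\theta\subset[d]$. Therefore
\begin{equation}\label{eq:norm}
  \norm{\Xi}=\sup_{D_1\in\cD_1,\dots,D_d\in\cD_d}\norm{D_1\cdots D_d\,\Xi}_m .
\end{equation}

\begin{defn}
A rule $R$ in direction $i$ \emph{has cost} $c>0$ if
$\norm{RA}_m\le c\sup_{D\in\cD_i}\norm{DA}_m$ for every $i$-adapted $A$.
\end{defn}

\noindent An interval $I$ has cost $\abs{I}^{\alpha_i}$, and costs add when
rules are added or subtracted.

\subsection{Two estimates on rules}

\begin{lem}[Costs multiply]\label{lem:product}
If $R_i$ is a rule in direction $i$ with cost $c_i$ for each $i\in[d]$, then
every $\Xi\in C_2^{\alpha,\beta,\gamma}L_m$ satisfies
\[
  \norm{R_1\cdots R_d\,\Xi}_m\le c_1\cdots c_d\,\norm{\Xi}.
\]
\end{lem}

\begin{proof}
Fix $i$ and arbitrary rules $S_j$ in the directions $j\ne i$, and set
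\[
  A(J)=S_1\cdots S_{i-1}\,J\,S_{i+1}\cdots S_d\,\Xi .
\]
The operators $\EE^j_r$ commute with $\EE^i_b$, so they preserve
$\cF^i_b$-measurability. Hence $A$ is $i$-adapted. By the same commutation,
$RA=S_1\cdots S_{i-1}\,R\,S_{i+1}\cdots S_d\,\Xi$ for every rule $R$ in
direction $i$. Thus
\[
  \norm{S_1\cdots R_i\cdots S_d\,\Xi}_m\le
  c_i\sup_{D_i\in\cD_i}\norm{S_1\cdots D_i\cdots S_d\,\Xi}_m .
\]
Apply this for $i=1,\dots,d$ in turn, with $S_j=D_j$ for $j<i$ and $S_j=R_j$ for
$j>i$, and conclude by \eqref{eq:norm}.
\end{proof}

\begin{lem}[Comparison of partitions]\label{lem:compare}
Fix a direction $i$ and drop it from the notation. Let $\cP,\cQ$ be partitions
of $[s,t]$ with mesh at most $h\le\ell=t-s$. Then
\[
  \cP-\cQ\ \text{ has cost }\ C(h/\ell)^\epsilon\ell^\beta,\qquad
  \EE_s(\cP-\cQ)\ \text{ has cost }\ C(h/\ell)^\epsilon\ell^{\beta+\gamma}.
\]
\end{lem}

\begin{proof}
Write $\cP\prec\cP'$ if $\cP'$ arises from $\cP$ by inserting at most one point
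into each interval. In that case $\cP-\cP'=\sum_k\delta_{u_k}J_k$, where the
$J_k$ are the intervals of $\cP$ that were split. If $A$ is adapted and
normalized by $\sup_{D\in\cD}\norm{DA}_m\le1$, then Lemma \ref{lem:BDG} applies
to $Z_k=(\delta_{u_k}J_k)A$. This proves both claims for the pair $\cP,\cP'$.

In general, let $\cG_k$ be the partition of $[s,t]$ cut out by the points
$s+2^{-k}h\NN$. Choose $N$ so that $2^{-N}h$ is less than the length of every
interval of $\cP$ and of $\cQ$. Writing $\vee$ for the common refinement, we
have
\[
  \cP\prec\cP\vee\cG_0\prec\cP\vee\cG_1\prec\dots\prec\cP\vee\cG_N\succ\cG_N .
\]
Indeed, the interior of an interval contains at most one point of $\cG_0$ if the
interval belongs to $\cP$, at most one point of $\cG_{k+1}$ if it belongs to
$\cP\vee\cG_k$, and at most one point of $\cP$ if it belongs to $\cG_N$. In these
steps the coarser partition has mesh at most $h,h,h/2,\dots,2^{-N}h$,
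respectively. Since $\sum_k2^{-k\epsilon}<\infty$, adding the costs proves both
claims for the pair $\cP,\cG_N$, with $C$ independent of $N$. The same holds for
$\cQ,\cG_N$, and the lemma follows.
\end{proof}

\noindent Taking the trivial partition $I_i$ and $h=\ell_i$, we see that for
every partition $\cP^i$ of $I_i$ the three rules
\begin{equation}\label{eq:costs}
  I_i-\cP^i,\quad \EE^i_{s_i}(I_i-\cP^i),\quad \cP^i
  \qquad\text{have costs}\qquad
  C\ell_i^{\beta_i},\quad C\ell_i^{\beta_i+\gamma_i},\quad
  \ell_i^{\alpha_i}+C\ell_i^{\beta_i}.
\end{equation}

\subsection{Sewing in the general setting}
The following theorem contains \cite[Lemma 27]{BHK23}.

\begin{thm}[Multiparameter stochastic sewing]\label{thm:sewing}
Let $\Xi\in C_2^{\alpha,\beta,\gamma}L_m$. For all $\theta\subset[d]$ and
$\bs<\bt$, the sums $\cP^\theta\Xi_{\bs,\bt}$ converge in $L_m$ to a limit
$\cI^\theta\Xi_{\bs,\bt}$ as the meshes $\abs{\cP^i}$, $i\in\theta$, tend to
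zero. More precisely,
\begin{equation}\label{eq:rate}
  \norm{\cP^\theta\Xi_{\bs,\bt}-\cI^\theta\Xi_{\bs,\bt}}_m
  \le C\norm{\Xi}\sum_{i\in\theta}\abs{\cP^i}^{\epsilon_i}.
\end{equation}
The limits have the following properties.
\begin{enumerate}[label=(\roman*)]
\item Each $\cI^\theta\Xi$ is adapted.
\item $\cI^\emptyset\Xi=\Xi$.
\item $\cI^\theta\Xi$ is additive in every direction $i\in\theta$. Equivalently,
$\delta^\eta_\bu\cI^\theta\Xi_{\bs,\bt}=0$ for
$\emptyset\ne\eta\subset\theta$.
\item For all $\eta\subset\theta\subset[d]$ and $\bs<\bt$,
\[
  \Bigl\lVert\EE^\eta_\bs\sum_{\theta'\subset\theta}(-1)^{\abs{\theta'}}
  \cI^{\theta'}\Xi_{\bs,\bt}\Bigr\rVert_m
  \le C\norm{\Xi}\,w_{\eta,\theta}(\bs,\bt).
\]
\end{enumerate}
Any family of germs that satisfies (i)--(iii), and (iv) with some finite
constant, coincides with $(\cI^\theta\Xi)_{\theta\subset[d]}$.
\end{thm}

\begin{proof}
\emph{Step 1: Existence.} We have $\cP^\theta\Xi_{\bs,\bt}=R_1\cdots R_d\,\Xi$
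with $R_i=\cP^i$ for $i\in\theta$ and $R_i=I_i$ otherwise. By \eqref{eq:costs},
all these rules have cost $C$. Replacing a single partition $\cP^j$ by $\cQ^j$
changes the sum by an expression of the same form with $R_j=\cP^j-\cQ^j$. By
Lemma \ref{lem:compare} and $\epsilon_j<\beta_j$, this rule has cost
$C\max(\abs{\cP^j},\abs{\cQ^j})^{\epsilon_j}$. We change the partitions one at a
time and obtain from Lemma \ref{lem:product}
\[
  \norm{\cP^\theta\Xi_{\bs,\bt}-\cQ^\theta\Xi_{\bs,\bt}}_m
  \le C\norm{\Xi}\sum_{j\in\theta}\max(\abs{\cP^j},\abs{\cQ^j})^{\epsilon_j}.
\]
As $L_m$ is complete, this gives the limit and \eqref{eq:rate}.

\medskip
\noindent\emph{Step 2: Properties (i)--(iv).} The first two are clear. For
(iii), take the limit along partitions with $u_i\in\cP^i$. The Riemann sum is
then the sum of two Riemann sums, one for each of the two subrectangles. For
(iv), expanding the product shows that
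\[
  \EE^\eta_\bs\sum_{\theta'\subset\theta}(-1)^{\abs{\theta'}}
  \cP^{\theta'}\Xi_{\bs,\bt}=R_1\cdots R_d\,\Xi,\qquad
  R_i=\begin{cases}
    I_i, & i\notin\theta,\\
    I_i-\cP^i, & i\in\theta\setminus\eta,\\
    \EE^i_{s_i}(I_i-\cP^i), & i\in\eta.
  \end{cases}
\]
By \eqref{eq:costs} and Lemma \ref{lem:product}, the norm of this expression is
at most $C\norm{\Xi}\,w_{\eta,\theta}(\bs,\bt)$. Now let the meshes tend to zero.

\medskip
\noindent\emph{Step 3: Uniqueness.} Suppose that two admissible families differ.
Let $\theta$ be a minimal set at which they do, and let $Z$ be the difference of
their $\theta$-members. By (ii) there is some $j\in\theta$. Fix the intervals in
all other directions and regard $Z$ as a function of the $j$-th interval
$J=[a,b]$. It is $j$-adapted and additive. The members indexed by
$\theta'\subsetneq\theta$ agree, so (iv) with $\eta=\emptyset$ and $\eta=\{j\}$
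gives
\[
  \norm{Z(J)}_m\le K\abs{J}^{\beta_j},\qquad
  \norm{\EE^j_aZ(J)}_m\le K\abs{J}^{\beta_j+\gamma_j}
\]
for some $K<\infty$. Cut $J$ into $N$ equal pieces. Additivity and Lemma
\ref{lem:BDG} yield $\norm{Z(J)}_m\le CKN^{-\epsilon_j}\abs{J}^{\beta_j}$ for
every $N$. Hence $Z=0$, a contradiction.
\end{proof}

\begin{rem}
The version in \cite[Lemmas 20 and 22]{BHK23} assumes that
$\EE^\eta_\bs\delta^\theta_\bu\Xi_{\bs,\bt}=0$ for
$\emptyset\ne\eta\subset\theta$. It is covered by taking $\gamma_i=\frac12$. In
that case the left-hand side of (iv) vanishes for $\eta\ne\emptyset$, because
$I_i-\cP^i$ is a sum of rules $\delta_uJ$ with $J\subset I_i$.
\end{rem}

\section{Application to local times of Gaussian fields}\label{sec:local}

\noindent We now recover the local time estimates of \cite[Section 5]{BHK23}.
The choice of germ and the Fourier argument are taken from there, and follow
the one-parameter work of Harang and Perkowski \cite{HP20}. We start with a
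bound for integrals of adapted fields.

\begin{cor}\label{cor:integral}
Let $(X_\br)_{\br\in[\boo,\bT]}$ be bounded and jointly measurable, with $X_\br$
measurable for $\cF_\br$. Let $a_1,\dots,a_d\in[0,\frac12)$ and suppose that
$\norm{\EE[X_\br|\cF_\bs]}_m\le K\prod_i(r_i-s_i)^{-a_i}$ for all $\bs<\br$. Then
\[
  \Bigl\lVert\int_\bs^\bt X_\br\dd\br\Bigr\rVert_m\le CK\prod_i\ell_i^{1-a_i},
\]
where $C$ depends only on $d$, $m$, $\bT$ and the $a_i$.
\end{cor}

\begin{proof}
Put $\Xi_{\bs,\bt}=\EE^{[d]}_\bs\int_\bs^\bt X_\br\dd\br$, so that
$\norm{\Xi_{\bs,\bt}}_m\le2^dK\prod_i\ell_i^{1-a_i}$. By the tower property,
$\EE^i_{s_i}\Xi(J_1,\dots,J_d)$ is additive in $J_i\subset[s_i,T_i]$. Hence
$\EE^\eta_\bs\delta^\theta_\bu\Xi_{\bs,\bt}=0$ for
$\emptyset\ne\eta\subset\theta$. Moreover $\delta^\theta_\bu\Xi_{\bs,\bt}$ is a
signed sum of at most $3^d$ values of $\Xi$ on subrectangles. It follows that
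$\norm{\Xi}\le6^dK$ for $\alpha_i=\beta_i=1-a_i$ and $\gamma_i=\frac12$. By
\eqref{eq:costs} and Lemma \ref{lem:product}, every Riemann sum
$\cP^{[d]}\Xi_{\bs,\bt}$ obeys the asserted bound.

It remains to identify their limit. Let $h$ be the largest of the meshes, and
extend $X$ by zero outside $[\boo,\bT]$. If $\br$ lies in a cell with lower
corner $\bu$, then $X_{\br-(h,\dots,h)}$ is $\cF_\bu$-measurable. Therefore
\[
  \Bigl\lVert\cP^{[d]}\Xi_{\bs,\bt}-\int_\bs^\bt X_\br\dd\br\Bigr\rVert_m
  \le2\int_\bs^\bt\norm{X_\br-X_{\br-(h,\dots,h)}}_m\dd\br .
\]
The right-hand side tends to zero with $h$, by continuity of translations in
$L_m(\RR^d\times\Omega)$.
\end{proof}

Let $(W_\bt)_{\bt\in[\boo,\bT]}$ be a jointly measurable Gaussian field in
$\RR^n$ whose completed natural filtration $(\cF_\bt)$ is commuting. Let
$\zeta\in(0,1)^d$. We call $W$ \emph{additively}, respectively
\emph{multiplicatively}, \emph{locally non-deterministic} if there is $c>0$ such
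that for all $z\in\RR^n$ and $\bs<\bt$
\[
  \mathrm{Var}(\langle z,W_\bt\rangle|\cF_\bs)\ge
  c\abs{z}^2\sum_i\ell_i^{2\zeta_i},\quad\text{respectively}\quad
  \mathrm{Var}(\langle z,W_\bt\rangle|\cF_\bs)\ge
  c\abs{z}^2\prod_i\ell_i^{2\zeta_i}.
\]
Set $\sigma=\sum_i1/(2\zeta_i)$ in the first case and
$\sigma=1/(2\max_i\zeta_i)$ in the second. For a rectangle $B=[\bs,\bt]$ of
volume $\abs{B}$, the occupation measure $\mu_B$ is the image under $W$ of
Lebesgue measure on $B$. We use the Bessel potential norm
$\norm{f}_{H^\nu}=\norm{(1+\abs{\cdot})^\nu\hat f}_{L^2}$. Constants implied by
$\lesssim$ do not depend on $B$ or $z$.

\begin{thm}\label{thm:local}
Let $W$ be additively or multiplicatively locally non-deterministic, and let
$\lambda_i\ge0$ satisfy $\lambda_i\zeta_i<\frac12$. In the additive case put
$\lambda=\sum_i\lambda_i$. In the multiplicative case assume that all
$\lambda_i$ equal the same number $\lambda$. Then for every $m\ge2$
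\begin{equation}\label{eq:fourier}
  \norm{\hat\mu_B(z)}_m\lesssim(1+\abs{z})^{-\lambda}
  \prod_i\ell_i^{1-\lambda_i\zeta_i}.
\end{equation}
Moreover, for every $\nu<\sigma-\frac n2$ there is $\rho\in(\frac12,1)$ such
that almost surely
\begin{equation}\label{eq:holder}
  \sup_B\,\abs{B}^{-\rho}\norm{\mu_B}_{H^\nu}<\infty .
\end{equation}
In particular, if $\sigma>\frac n2$, then the local time exists and belongs to
$C^\rho([\boo,\bT];H^\nu)$ in the sense of rectangular increments.
\end{thm}

\begin{proof}
Let $X_\br=\exp(\mathrm{i}\langle z,W_\br\rangle)$. Given $\cF_\bs$, the
variable $\langle z,W_\br\rangle$ is Gaussian, so
\[
  \abs{\EE[X_\br|\cF_\bs]}
  =\exp\bigl(-\tfrac12\mathrm{Var}(\langle z,W_\br\rangle|\cF_\bs)\bigr).
\]
For $p\ge0$ and $x>0$ in a bounded set we have
$e^{-cx^2\abs{z}^2/2}\lesssim(1+x\abs{z})^{-p}\lesssim x^{-p}(1+\abs{z})^{-p}$.
In the additive case, use this for each $i$ with $x=(r_i-s_i)^{\zeta_i}$ and
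$p=\lambda_i$. In the multiplicative case, use it once with
$x=\prod_i(r_i-s_i)^{\zeta_i}$ and $p=\lambda$. Either way, Corollary
\ref{cor:integral} applies with $a_i=\lambda_i\zeta_i$ and
$K\lesssim(1+\abs{z})^{-\lambda}$. This proves \eqref{eq:fourier}.

Now choose $\lambda$ with $\max(0,\nu+\frac n2)<\lambda<\sigma$ and put
$a=\lambda/(2\sigma)<\frac12$. In the additive case take $\lambda_i=a/\zeta_i$;
in the multiplicative case note that $\lambda\zeta_i\le a$. Then
\eqref{eq:fourier} and Minkowski's inequality give
\[
  \bigl\lVert\norm{\mu_B}_{H^\nu}\bigr\rVert_m^2
  \le\int_{\RR^n}(1+\abs{z})^{2\nu}\norm{\hat\mu_B(z)}_m^2\dd z
  \lesssim\abs{B}^{2(1-a)}.
\]
We finish with Kolmogorov's chaining argument. Take $\rho\in(\frac12,1-a)$ and
$m$ with $(1-a-\rho)m>1$. Let $B'$ run through all products of dyadic
subintervals of $[0,T_1],\dots,[0,T_d]$, and set
$M=\sup_{B'}\abs{B'}^{-\rho}\norm{\mu_{B'}}_{H^\nu}$. Then
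$\EE M^m\lesssim\sum_{B'}\abs{B'}^{(1-a-\rho)m}<\infty$. Up to a null set, each
side $I_i$ of $B$ is the union of its maximal dyadic subintervals $J$. At most
two of them belong to each generation, so
$\sum_J\abs{J}^\rho\lesssim\ell_i^\rho$. Summing over their products gives
$\norm{\mu_B}_{H^\nu}\lesssim M\abs{B}^\rho$, which is \eqref{eq:holder}. If
$\sigma>\frac n2$, the choice $\nu=0$ shows that $\mu_B$ has a density.
\end{proof}

\begin{rem}
Theorem \ref{thm:local} is what the proofs of \cite[Theorems 41 and 43]{BHK23}
establish. The statements there have $1+\abs{z}^2$ in place of $1+\abs{z}$ in
\eqref{eq:fourier}, and name the H\"older exponent before $\nu$. Neither can be
read literally, as Brownian motion shows ($d=n=1$, $\zeta=\frac12$). Indeed,
$\norm{\hat\mu_{[0,1]}(z)}_2$ is of exact order $\abs{z}^{-1}$ at infinity.
Also, for $0<\nu<\frac12$, the homogeneous norm
$\norm{\mu_{[0,t]}}_{\dot H^\nu}$ has the law of
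$t^{3/4-\nu/2}\norm{\mu_{[0,1]}}_{\dot H^\nu}$. This forces
$\rho\le\frac34-\frac\nu2$, which tends to $\frac12$ as $\nu\uparrow\frac12$.
\end{rem}

\section{Concluding remarks}
\noindent The proof of Theorem \ref{thm:sewing} separates the two hypotheses on
the probabilistic setting. Martingale cancellation enters only through
\eqref{eq:BDG}, and commutation only through \eqref{eq:norm} and Lemma
\ref{lem:product}. Since \eqref{eq:BDG} also holds in separable Hilbert spaces,
the theorem and its proof carry over to germs with values in such a space.
Lemma \ref{lem:product} makes no use of the particular form of the sets $\cD_i$,
so other one-parameter estimates that can be written as costs may be combined
in the same way.

\end{document}
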